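# Physical measures for u-definite centers: a short proof without entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mi and Cao proved that a $C^2$ partially hyperbolic diffeomorphism has finitely many physical measures, whose basins cover almost every point, if the center exponents of each ergodic Gibbs $u$-state are all positive or all negative. Their proof and its recent extension construct SRB measures by entropy methods, and obtain finiteness from a separate study of limits of Gibbs $cu$-states. We give a short proof that uses neither entropy nor Gibbs $cu$-states. One covering lemma, used twice, and one finite subcover lead to an inequality from which existence, finiteness and basin covering follow together.

## 1. Introduction

Let $M$ be a compact Riemannian manifold without boundary, with normalized volume $m$. Let $f$ be a $C^2$ diffeomorphism of $M$ with a dominated splitting
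$$TM=E^u\oplus E^c\oplus E^s,$$
where $E^u$ is uniformly expanded and $E^s$ is uniformly contracted. Put $E^{cu}=E^u\oplus E^c$. One of $E^u,E^s$ may be zero. Its leaves are then points, with counting measure as their volume.

The *basin* $B(\mu)$ of an invariant probability $\mu$ is the set of points $x$ such that $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ weakly. The measure is *physical* if $m(B(\mu))>0$. It is a *Gibbs $u$-state* if its conditional measures on strong unstable leaves are absolutely continuous. The center $E^c$ is *$u$-definite* if every ergodic Gibbs $u$-state is either *contracting* (all its Lyapunov exponents along $E^c$ are negative) or *expanding* (all are positive).

**Theorem** (Mi–Cao [MC, Theorem A]). *If $E^c$ is $u$-definite, then $f$ has finitely many physical measures, and their basins cover $m$-almost every point of $M$.*

### Previous proofs

Bonatti and Viana [BV] treated the case where all states are contracting. Andersson and Vásquez [AV], building on [ABV], treated the case where all are expanding. Hua, Yang and Yang [HYY] treated $\dim E^c=1$.

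The proof of the general case in [MC] establishes existence, basin covering and finiteness separately. Besides the classical theory of Gibbs $u$-states and absolute continuity, it relies on:

- pseudo-physical measures [CE] and an entropy inequality for them [CCE];
- Ruelle's inequality and the Ledrappier–Young theorem [LY];
- the ergodic decomposition of Gibbs $cu$-states, and a theorem on their accumulation points [CM1];
- a dynamical Lebesgue density theorem;
- the main theorem of [AV].

Cao and Mi [CM2], who credit the theorem to Cao, Mi and Yang, recently extended it to attracting sets with several $u$-definite center bundles. That proof synchronizes expansion and contraction times and then follows the entropy method of Burguet and Yang [BY]. Finiteness again comes from the accumulation theorem for Gibbs $cu$-states.

### What is new

The contribution of this paper is the proof. It uses none of the results in the list above, and no theorem on non-uniformly expanding systems. There are two simplifications.

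1. **A finite subcover separates the two signs.** The obstacle pointed out in [MC] is the lack of compactness of the set of Gibbs $u$-states with positive center exponents. We cover the compact set of *all* Gibbs $u$-states by open sets of two kinds. A finite subcover gives finitely many contracting states, and uniform average expansion outside their basins.

2. **One inequality replaces the construction of SRB measures.** Consider an invariant union of stable leaves that has positive volume and lies outside those basins. Inequality (5) shows that its volume is bounded below, and that some invariant probability gives it positive mass. The first property yields finiteness. By Birkhoff's theorem, the second yields basin covering.

Several ideas are borrowed, and we prove what we need of them. Hyperbolic times and their distortion estimates come from [ABV], and their frequency estimate is Pliss's lemma [Pl]. The holonomy argument in Lemma 2 goes back to [BV] and is also used in [MC]. Choosing one iterate by compactness is as in [AV]. Deducing finiteness from a lower bound on the volume of saturated sets is the "unshrinkability" idea of [ADLP].

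We prove the theorem above in full. We do not reprove the extension in [CM2].

## 2. Classical facts

Apart from the theorems of Birkhoff, Kingman and Oseledets and the ergodic decomposition, we use the following facts.

**(F1) Bundles** [BrP, HPS]. The bundles $E^u$ and $E^{cu}$ are Hölder continuous.

**(F2) Strong foliations** [BrP, HPS, PuS]. The bundles $E^u$ and $E^s$ are tangent to invariant foliations $W^u$ and $W^s$, whose local leaves vary continuously in the $C^1$ topology. Their holonomies between $C^1$ transversals are absolutely continuous. The Jacobians are bounded away from $0$ and $\infty$, uniformly when the angles of transversality are bounded below and the distance along leaves is bounded above. In particular, in a foliation box the conditional measures of $m$ are uniformly comparable to leaf volume.

**(F3) Gibbs $u$-states** ([PS], [BDV, §11.2]). The set $\mathcal G$ of Gibbs $u$-states is weakly compact. Almost every ergodic component of an element of $\mathcal G$ lies in $\mathcal G$. If $\bar m$ is the normalized restriction of $m$ to a set of positive volume, then every accumulation point of $\frac1n\sum_{j<n}f^j_*\bar m$ lies in $\mathcal G$.

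**(F4) Pesin stable manifolds** ([P], [BaP, Chapter 8]). Let $\nu$ be ergodic, with only negative exponents along $E^c\oplus E^s$. There is a compact set $\Lambda$ with $\nu(\Lambda)>0$ whose points $x$ have local stable manifolds. These are discs tangent at $x$ to $E^c\oplus E^s$, consisting of points forward asymptotic to $x$, and varying $C^1$-continuously with $x\in\Lambda$. Near any $z\in\Lambda$, the holonomies along these discs, from the local unstable leaf of $z$ to nearby local unstable leaves, are injective and absolutely continuous. Their Jacobians are uniformly bounded away from $0$ and $\infty$.

We write $m_D$ for the Riemannian volume on a submanifold $D$, viewed as a measure on $M$. We write $W^s_1(x)$ for the closed ball of radius $1$ about $x$ in its stable leaf. Fix $L>0$ with $\|Df^{\pm1}\|\le e^L$.

## 3. The covering lemma

In this section $E$ is either $E^u$ or $E^{cu}$, and an integer $N\ge1$ and a number $c>0$ are given. Define the continuous function
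$$\varphi_N(x)=\frac1N\log\min\{|Df^Nv| : v\in E_x,\ |v|=1\}\le L,$$
and the set of points for which $n$ is a *hyperbolic time*,
$$H_n=\Big\{x:\ \sum_{j=k}^{n-1}\varphi_N(f^jx)\ge 3c(n-k)\ \text{ for all } 0\le k<n\Big\}.$$

**Discs.** An *$E$-disc* is a compact embedded $C^1$ disc $D$ of dimension $\dim E$ with the following property. If $E=E^u$, it lies in an unstable leaf. If $E=E^{cu}$, its tangent spaces make an angle at most $a$ with $E$.

By domination, the tangent spaces of $f^jD$ make an angle $O(a\lambda^j)$ with $E$, for a fixed $\lambda<1$. So we can fix $a>0$ small enough that, for all $E$-discs $D$ and all $j\ge0$,
$$\frac1N\log\frac{|Df^Nv|}{|v|}\ge\varphi_N(y)-c\qquad\text{for } 0\ne v\in T_y(f^jD).\tag{1}$$

Cover $M$ by finitely many boxes sliced into $E$-discs. For $E^u$ use foliation boxes, and for $E^{cu}$ use small charts sliced by parallel planes. By (F2) in the first case and Fubini's theorem in the second, there are a finite measure $\sigma$ on the set of slices and a constant $C$ such that
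$$C^{-1}m\le\int m_D\,d\sigma(D)\le Cm.\tag{2}$$

**Plaques.** Choose $\rho>0$ such that $|\varphi_N(x)-\varphi_N(y)|\le c$ whenever $d(x,y)\le\rho$. Fix a small $r>0$ with $4re^{2NL}<\rho$.

A *plaque* $\Delta$ is an open ball of radius $r$ in the intrinsic metric of some $f^nD$, centered at distance at least $4r$ from the boundary. Here $D$ is an $E$-disc and $n\ge0$. We denote the concentric ball of radius $2r$ by $2\Delta$.

We take $a$ and $r$ so small that, in exponential coordinates at the center $y$, the set $2\Delta$ lies in a graph of small slope over a ball in $E_y$. Two properties follow, uniformly over all plaques.

- **(P1)** The volumes of $\Delta$ and $2\Delta$ are bounded away from $0$ and $\infty$.
- **(P2)** Let $E=E^{cu}$, and let $T,S$ be Borel sets with $W^s_1(x)\subset S$ for every $x\in T$. Then $m_{2\Delta}(T)\le \mathrm{const}\cdot m(S)$.

To see (P2), slide $T\cap 2\Delta$ along $W^s$ into each plane $w+E^{cu}_y$, where $w\in E^s_y$ and $|w|\le r$. The image lies in $S$. By (F2), its volume is at least a constant times $m_{2\Delta}(T)$. Now integrate over $w$.

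**Lemma 1.** *There is a constant $C_0$ with the following property. Let $T,Q$ be Borel sets with $f^{-1}Q=Q$, and let $t\ge0$. Suppose that*
$$m_{2\Delta}(T)\le t\,m_\Delta(Q)$$
*for every plaque $\Delta$ centered at a point of $T$. Then, for every Borel set $X$,*
$$\limsup_{n\to\infty}\ m(X\cap H_n\cap f^{-n}T)\le C_0\,t\,m(X\cap Q).$$

*Proof.* By (2) and Fatou's lemma for bounded functions, it suffices to prove this with $m_D$ in place of $m$, with a constant independent of the $E$-disc $D$.

*Backward contraction.* Let $x\in D\cap H_n$, and let $y\in D$ satisfy $d(f^jx,f^jy)\le\rho$ for $0\le j\le n$. For $0\neq v\in T_yD$ put $b_j=\log|Df^jv|$. By the choice of $\rho$ and by (1), for $0\le k\le n$,
$$
\begin{aligned}
c(n-k)&\le\sum_{j=k}^{n-1}\big(\varphi_N(f^jy)-c\big)\le\frac1N\sum_{j=k}^{n-1}(b_{j+N}-b_j)\\
&=\frac1N\sum_{i=0}^{N-1}(b_{n+i}-b_{k+i})\le b_n-b_k+2NL.
\end{aligned}
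$$
Thus $|Df^kv|\le e^{2NL}e^{-c(n-k)}|Df^nv|$.

It follows that every path $\gamma$ in $D$ starting at $x$ with $\operatorname{length}(f^n\gamma)\le4r$ satisfies
$$\operatorname{length}(f^k\gamma)<\rho e^{-c(n-k)}\qquad(0\le k\le n).\tag{3}$$
Indeed, (3) holds for any initial piece of $\gamma$ whose iterates up to time $n$ stay within $\rho$ of those of $x$. The strict inequality then shows that the distance $\rho$ is never reached.

In particular, if $x$ is at distance at least $\rho e^{-cn}$ from $\partial D$, then $f^nx$ is the center of a plaque $\Delta\subset f^nD$. Moreover, $f^{-n}(2\Delta)$ lies within $\rho e^{-cn}$ of $x$ in $D$.

*Distortion.* The logarithm of the Jacobian of $f|_{f^kD}$ differs by $O(\lambda^k)$ from $\log|\det Df|_E|$, which is Hölder continuous by (F1). Summing over $k<n$ and using (3) gives two geometric series. So the Jacobians of $f^n|_D$ at $x$ and at any point of $f^{-n}(2\Delta)$ differ by a factor at most $C_1$, independent of $D$, $x$ and $n$.

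*Covering.* Given $\varepsilon>0$, choose a compact set $A\subset (X\cap D)\setminus\partial D$ and a relatively open set $V\subset D$ containing $X\cap D$, with $m_D(V\setminus A)<\varepsilon$. Let $n$ be so large that the $\rho e^{-cn}$-neighborhood of $A$ in $D$ lies in $V\setminus\partial D$.

Put $P=A\cap H_n\cap f^{-n}T$. Choose a maximal set of points of $f^nP$ whose mutual distances in $f^nD$ are at least $2r$. These points lie in $T$ and are the centers of finitely many disjoint plaques $\Delta_i\subset f^nV$. By maximality, the sets $2\Delta_i$ cover $f^nP$.

Let $J_i$ be the Jacobian of $f^{-n}|_{f^nD}$ at the center of $\Delta_i$. Since $Q$ is invariant,
$$m_D(P)\le C_1\sum_iJ_i\,m_{2\Delta_i}(T)\le C_1t\sum_iJ_i\,m_{\Delta_i}(Q)\le C_1^2\,t\,m_D(V\cap Q).$$
Let $n\to\infty$, and then $\varepsilon\to0$. ∎

## 4. Proof of the theorem

### Step 1. Contracting states

**Lemma 2.** *For each contracting ergodic $\nu\in\mathcal G$ there is an open set $U_\nu$ meeting $\operatorname{supp}\nu$ such that*
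$$m\big(f^{-n}U_\nu\setminus B(\nu)\big)\to0\qquad\text{as } n\to\infty.$$

*Proof.* Take $E=E^u$, and choose $N$ and $c$ with $\varphi_N\ge3c$ everywhere. Then $H_n=M$ for all $n$, and plaques are balls of radius $r$ in unstable leaves.

Let $\Lambda$ be as in (F4). The set $\Gamma=\Lambda\cap B(\nu)\cap\operatorname{supp}\nu$ has positive $\nu$-measure. Since $\nu\in\mathcal G$, it has positive volume in some unstable leaf. Let $z\in\Gamma$ be a density point of $\Gamma$ in that leaf.

Take a sufficiently small ball $W$ about $z$ in the leaf, and a sufficiently small open neighborhood $U_\nu$ of $z$ in $M$. The holonomy of (F4) carries $\Gamma\cap W$ into every plaque $\Delta$ centered in $U_\nu$. The image lies in $B(\nu)$, and its volume is bounded below independently of $\Delta$. By (P1), there is therefore $t<\infty$ with
$$m_{2\Delta}(U_\nu)\le t\,m_\Delta(B(\nu))$$
for all these plaques. Apply Lemma 1 with $T=U_\nu$, $Q=B(\nu)$ and $X=M\setminus B(\nu)$. ∎

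### Step 2. A finite subcover

From now on $E=E^{cu}$. The next lemma is the only place where $u$-definiteness is used.

**Lemma 3.** *There are contracting ergodic states $\nu_1,\dots,\nu_p\in\mathcal G$ (possibly none), an integer $N\ge1$ and $c>0$ such that, with $U=U_{\nu_1}\cup\dots\cup U_{\nu_p}$,*
$$\mu\in\mathcal G,\quad \mu(U)=0\qquad\Longrightarrow\qquad\int\varphi_N\,d\mu\ge4c.$$

*Proof.* The sequence $(n\varphi_n)$ is superadditive along orbits. So for an invariant probability $\mu$, the numbers $\int\varphi_{2^k}\,d\mu$ are nondecreasing in $k$. By Kingman's theorem they converge to the integral of the smallest Lyapunov exponent along $E^{cu}$.

Consider the following open subsets of $\mathcal G$:
$$\{\mu:\mu(U_\nu)>0\}\quad(\nu\text{ contracting}),\qquad\quad\Big\{\mu:\int\varphi_{2^k}\,d\mu>0\Big\}\quad(k\ge0).$$
They cover $\mathcal G$. Indeed, let $\mu\in\mathcal G$. Almost every ergodic component of $\mu$ lies in $\mathcal G$ and is supported in $\operatorname{supp}\mu$. If one such component $\nu$ is contracting, then $U_\nu$ meets $\operatorname{supp}\mu$, so $\mu(U_\nu)>0$. Otherwise almost every component is expanding, so $\int\varphi_{2^k}\,d\mu>0$ for large $k$.

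Take a finite subcover. The sets of the second kind increase with $k$, so one of them suffices, say the one with $2^k=N$. Let $\nu_1,\dots,\nu_p$ index the chosen sets of the first kind. The continuous function $\mu\mapsto\int\varphi_N\,d\mu$ is positive on the compact set $\{\mu\in\mathcal G:\mu(U)=0\}$. Hence it is at least $4c$ there, for some $c>0$. ∎

### Step 3. The main inequality

We now use Section 3 with $E=E^{cu}$ and with $N,c$ from Lemma 3. We need Pliss's estimate:
$$s_n(x):=\sum_{j=0}^{n-1}\big(\varphi_N(f^jx)-3c\big)\le L\sum_{j=1}^n\mathbf 1_{H_j}(x).\tag{4}$$
To prove it, note that $x\in H_j$ exactly when $s_j(x)\ge s_k(x)$ for all $k<j$. So the running maximum of $s_0=0,s_1,s_2,\dots$ increases only at hyperbolic times, and each time by at most $L$.

Call a Borel set *saturated* if it is invariant and is a union of leaves of $W^s$. Basins are saturated, and so is
$$Y=M\setminus\big(B(\nu_1)\cup\dots\cup B(\nu_p)\big).$$

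**Lemma 4.** *There is $\kappa>0$ such that every saturated set $X\subset Y$ with $m(X)>0$ satisfies:*

*(a) $m(X)\ge\kappa$;*

*(b) $\mu(X)>0$ for some invariant probability $\mu$.*

*Proof.* Let $\bar m$ be the normalized restriction of $m$ to $X$. Let $\mu$ be the limit of $\frac1n\sum_{j<n}f^j_*\bar m$ along a subsequence $(n_i)$. Then $\mu\in\mathcal G$ by (F3).

Since $X\subset Y$, Lemma 2 gives $\bar m(f^{-j}U)\to0$. As $U$ is open, $\mu(U)=0$. Hence $\int\varphi_N\,d\mu\ge4c$ by Lemma 3. Integrating (4) against $\bar m$, we obtain
$$\frac cL\le\liminf_{i\to\infty}\frac1{n_i}\sum_{j=1}^{n_i}\bar m(H_j).$$

Let $K\subset X$ be any compact set, possibly empty. Put
$$Z=\bigcup_{x\in K}W^s_1(x),\qquad T=X\setminus Z.$$
Then $Z$ is a compact subset of $X$, and $W^s_1(x)\subset X\setminus K$ for every $x\in T$. By (P1) and (P2), Lemma 1 applies with $Q=M$ and $t=\mathrm{const}\cdot m(X\setminus K)$. Dividing its conclusion by $m(X)$ gives
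$$\limsup_{j\to\infty}\bar m(H_j\cap f^{-j}T)\le C_2\,m(X\setminus K),$$
where $C_2>0$ depends on neither $X$ nor $K$.

Since $X$ is invariant,
$$\bar m(H_j)\le\bar m(f^{-j}Z)+\bar m(H_j\cap f^{-j}T).$$
Average over $1\le j\le n_i$ and let $i\to\infty$. Because $Z$ is closed, the first term on the right contributes at most $\mu(Z)$. Therefore
$$\boxed{\ \frac cL\le\mu(Z)+C_2\,m(X\setminus K).\ }\tag{5}$$

Taking $K=\varnothing$ gives (a), with $\kappa=c/(LC_2)$. Taking $K$ with $m(X\setminus K)<\kappa$ gives $\mu(X)\ge\mu(Z)>0$, which is (b). ∎

### Step 4. Conclusion

Let $R$ be the set of points $x$ for which
$$e(x)=\lim_{n\to\infty}\frac1n\sum_{j<n}\delta_{f^jx}$$
exists and is ergodic. The set $R$ is saturated. The map $e$ is Borel, and is constant along orbits and along stable leaves.

By Birkhoff's theorem and the ergodic decomposition, $R$ has full measure for every invariant probability. So Lemma 4(b) forces $m(Y\setminus R)=0$.

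Let $\tau$ be the image of $m|_{Y\cap R}$ under $e$. It is a measure of total mass at most $1$ on the compact metric space of probabilities on $M$. For every Borel set $\mathcal O$ of probabilities, $Y\cap e^{-1}\mathcal O$ is saturated. By Lemma 4(a), either $\tau(\mathcal O)=0$ or $\tau(\mathcal O)\ge\kappa$.

Any finitely many distinct points of $\operatorname{supp}\tau$ have disjoint neighborhoods, each of mass at least $\kappa$. Hence $\operatorname{supp}\tau$ is a finite set $\{\mu_1,\dots,\mu_q\}$, with $q\le1/\kappa$. Almost every point of $Y$ thus lies in one of the basins $B(\mu_j)$.

So the basins of the ergodic measures $\nu_1,\dots,\nu_p,\mu_1,\dots,\mu_q$ cover $m$-almost all of $M$. Discard any whose basin has zero volume. The remaining measures are physical, and their basins still cover almost all of $M$. Basins of distinct measures are disjoint, so there is no other physical measure. This proves the theorem. ∎
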